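\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\abort}{\mathsf{abort}}
\newcommand{\Let}[3]{\mathsf{let}~#1=#2~\mathsf{in}~#3}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\Beh}{\mathsf{Beh}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\tg}{\mathsf{tag}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\Bool}{\mathsf{B}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}

\begin{document}

\title{Equality of cut-free intuitionistic proofs\\ is coNEXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
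\maketitle

\begin{abstract}
\noindent We show that $\beta\eta$-equality of normal terms is coNEXPTIME-complete for the simply typed
$\lambda$-calculus with products, sums and the empty type. This is also the complexity of deciding whether
two cut-free proofs of intuitionistic propositional logic denote the same morphism of the free bicartesian
closed category. The upper bound holds with no restriction on the order of the types. It is obtained by
presenting a finite countermodel by polynomials of logarithmic degree, and then erasing almost all of
their coefficients.
\end{abstract}

\section*{Introduction}

We determine the complexity of the following problem. Given two \emph{normal} terms of the simply typed
$\lambda$-calculus with sums, or two cut-free proofs of intuitionistic propositional logic, are they equal?
Equality is $\beta\eta$-conversion, with the strong $\eta$-rule which makes sums into coproducts.

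For arbitrary terms conversion is not elementary, even without sums, by a theorem of Statman \cite{Sta79}.
This measures the cost of normalization, since two normal terms with only function types can be compared in
polynomial time. With sums, much of the difficulty remains after normalization. Decidability was proved by
Ghani \cite{Gha95}, with other proofs in \cite{ADHS01,Lin07}, and was extended to the empty type by Scherer
\cite{Sch17}. These methods, like that of \cite{BDF04}, go through a further, extensional, normalization.
This step can be very expensive: at types built from the Booleans, the normal forms of \cite{AU04} are
decision trees whose size is a tower of exponentials. As far as we know, no elementary upper bound was
available for normal terms. The corresponding question has been answered for several logics without
contraction. It is solvable in polynomial time for sums and products \cite{CS09}, it is
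LOGSPACE-complete for multiplicative additive linear logic without units \cite{Bag15}, and it is
PSPACE-complete for multiplicative linear logic with units \cite{HH16}.

Our main result (Theorem \ref{main}) is that for intuitionistic logic the problem is coNEXPTIME-complete.
It is already hard at order $3$, so that higher orders add nothing. The lower bound is a short reduction.
The upper bound has three steps.
\begin{enumerate}
\item A cut-free term can be evaluated against an \emph{oracle} which observes each function at finitely
  many arguments, the \emph{probes}. Two terms are different if, and only if, some oracle separates them.
\item An oracle with $\ell$ probes can be replaced by a family of polynomials over $\FF_2$ whose degree is
  \emph{logarithmic} in $\ell$.
\item The result of the evaluation is then a polynomial of small degree in the \emph{coefficients} of the
  oracle. So few coefficients are needed, and they mention few probes.
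\end{enumerate}
For terms of size $n$, the least number of probes thus satisfies $\ell\leq (n\log \ell)^{O(n)}$, which makes
it exponential in $n$.

The first step uses Scherer's finite model theorem \cite{Sch17}, but no bound on the size of the model.
It also uses a quote function defined by induction on types, in the manner of normalization by evaluation
\cite{BS91}. The two facts about polynomials that we need are classical, and we recall their proofs.

\section{Terms and their models}

\subsection{Conversion}

The types are
$$A,B~::=~p~|~0~|~1~|~A\times B~|~A+B~|~A\rightarrow B$$
where $p$ ranges over atoms. The \emph{order} of $p$, $0$ and $1$ is $0$. The order of $A\times B$ and of
$A+B$ is the maximum of the orders of $A$ and $B$. The order of $A\rightarrow B$ is the maximum of the order
of $B$ and of one plus the order of $A$.

Terms are built from variables by $\lambda x.t$, $t~u$, $()$, $(t,u)$, $\pi_i t$, $\inj_i t$,
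$\case(t,y.u_1,y.u_2)$ and $\abort~t$, with the usual typing rules. \emph{Conversion} $t\equiv u$ is the
congruence on typed terms generated by the $\beta$-rules, by the $\eta$-rules for $\rightarrow$, $\times$
and $1$, and by
$$u[t/z]\equiv\case(t,~y.u[\inj_1 y/z],~y.u[\inj_2 y/z])\qquad\qquad u\equiv\abort~t$$
where $t$ has a sum type in the first rule and type $0$ in the second.

A \emph{set model} assigns a set $\sem p$, possibly empty, to each atom. It interprets types by products,
disjoint unions and full function spaces. We write $\sem t\gamma$ for the value of $t$ in an environment
$\gamma$. The model is \emph{finite} if each $\sem p$ is finite.

\begin{thm}[Scherer \cite{Sch17}]\label{fmp}
Two terms of the same type in the same context are convertible if, and only if, they have the same
interpretation in every finite set model.
\end{thm}

\subsection{Normal terms and cut-free terms}

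\emph{Neutral} terms $k$ and \emph{normal} terms $t$ are given by
$$k~::=~x~|~k~t~|~\pi_i k\qquad\quad
t~::=~k~|~()~|~(t,t)~|~\inj_i t~|~\lambda x.t~|~\case(k,y.t,y.t)~|~\abort~k$$
These are the terms to which no $\beta$-reduction and no commuting conversion applies.

The upper bound is proved for a more concise syntax, which allows sharing. The \emph{cut-free} terms are
$$
\begin{array}{rcl}
a,b & ::= & x~|~()~|~(a,b)~|~\inj_i a~|~\lambda x.b~|~\case(x,y.b,y.b)~|~\abort~x\\
    & |   & \Let{y}{x~a}{b}~|~\Let{y}{\pi_i x}{b}
\end{array}
$$
where in the first clause $x$ has an atomic type, and where $\Let{y}{k}{b}$ denotes $b[k/y]$. They record
the cut-free proofs of the sequent calculus with atomic axioms.

A variable $z$ of any type $A$ is convertible to a cut-free term $e_A(z)$ of size linear in $A$. We take
$e_p(z)=z$, $e_0(z)=\abort~z$, $e_1(z)=()$ and
$$
\begin{array}{rcl}
e_{A\times B}(z) & = & (\Let{y}{\pi_1z}{e_A(y)},~\Let{y}{\pi_2z}{e_B(y)})\\
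e_{A+B}(z) & = & \case(z,~y.\inj_1e_A(y),~y.\inj_2e_B(y))\\
e_{A\rightarrow B}(z) & = & \lambda x.\Let{y}{z~e_A(x)}{e_B(y)}
\end{array}
$$
So arbitrary axioms are covered as well. A normal term is translated in polynomial time to a convertible
cut-free term. Each neutral term becomes a chain of $\mathsf{let}$, with arguments translated recursively,
which is followed by $e_A$, by $\case$ or by $\abort$.

Abstracting the free variables does not affect convertibility. We therefore fix two \emph{closed} cut-free
terms $t$ and $u$ of the same type $G$. We let $n$ be the total number of nodes of $t$, $u$ and $G$. By
inspection of the grammar, the types of all their subterms and variables are subformulas of $G$. Until the
end of Section \ref{reduce}, ``type'' means subformula of $G$.

\section{Evaluation against an oracle}

\subsection{Observations and behaviours}

Let $E$ be a set of atoms. A type is \emph{void} if it is false in the Boolean valuation which makes exactly
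the atoms in $E$ false. Equivalently, it is empty in the set models where exactly the atoms in $E$ are empty.

For a sum $A_1+A_2$ and a bit $\beta$ in $\FF=\{0,1\}$ we define $\sel(\beta)$ in $\{1,2\}$. It is $1$ if
$A_2$ is void, and it is $2$ if $A_1$ is void and $A_2$ is not. If neither is void, then $\sel(0)=1$ and
$\sel(1)=2$. Thus, when the sum is not void, the values of $\sel$ are exactly the indices $i$ such that
$A_i$ is not void.

Let $W$ be a finite set, whose elements are called \emph{probes}. The set $C(A)$ of \emph{coordinates} of a
type is defined by
$$C(p)=W\qquad C(0)=C(1)=\emptyset\qquad C(A\rightarrow B)=W\times C(B)$$
$$C(A\times B)=C(A)\sqcup C(B)\qquad C(A+B)=\{\tg\}\sqcup C(A)\sqcup C(B)$$
A coordinate mentions at most $n$ probes. An \emph{observation} is a vector in $\Obs(A)=\FF^{C(A)}$. We
write observations as pairs at product types, as triples at sum types, and as families indexed by $W$ at
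function types. The nonempty set $\Beh(A)$ of \emph{behaviours} is defined by
$$\Beh(p)=\FF^W\qquad \Beh(0)=\Beh(1)=\{*\}\qquad \Beh(A\rightarrow B)=\Beh(B)^{\Obs(A)}$$
$$\Beh(A\times B)=\Beh(A)\times\Beh(B)\qquad \Beh(A+B)=\FF\times\Beh(A)\times\Beh(B)$$

An \emph{oracle} consists of $E$, of $W$, and of a map $\Phi_A:W\rightarrow\Beh(A)$ for each type $A$.

Let $s$ be a cut-free term of type $A$, and let $\rho$ assign behaviours to the variables of its context. We
define $[s]\rho$ in $\Obs(A)$ by the following clauses, where $0$ also denotes a zero vector.
$$[x]\rho=\rho(x)\qquad [()]\rho=0\qquad[\abort~x]\rho=0\qquad [(a,b)]\rho=([a]\rho,[b]\rho)$$
$$[\inj_1a]\rho=(0,[a]\rho,0)\qquad[\inj_2a]\rho=(1,0,[a]\rho)$$
$$
\begin{array}{rcll}
[\lambda x.b]\rho & = & \big([b](\rho,x=\Phi_A(w))\big)_{w\in W} & \mbox{if the type $A$ of $x$ is not void}\\[2pt]
{[\lambda x.b]\rho} & = & 0 & \mbox{if it is void}\\[2pt]
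{[\Let{y}{x~a}{b}]\rho} & = & [b](\rho,y=\rho(x)([a]\rho))\\[2pt]
{[\Let{y}{\pi_ix}{b}]\rho} & = & [b](\rho,y=h_i) & \mbox{if }\rho(x)=(h_1,h_2)\\[2pt]
{[\case(x,y.b_1,y.b_2)]\rho} & = & [b_i](\rho,y=h_i) & \mbox{if }\rho(x)=(\beta,h_1,h_2)\mbox{ and }i=\sel(\beta)
\end{array}
$$
Variables denote behaviours while terms denote observations. This is possible because a cut-free term never
eliminates a value that it has itself built. The oracle \emph{separates} $t$ and $u$ if $[t]\neq[u]$.

\subsection{Comparison with set models}

Suppose given $E$, $W$ and a set model in which exactly the atoms in $E$ are empty. Suppose also given maps
$\qq_p:\sem p\rightarrow\FF^W$, and elements $v_{A,w}$ of $\sem A$ for $w$ in $W$ and $A$ not void. We
define the \emph{quote} function $\qq_A:\sem A\rightarrow\Obs(A)$ at the other types. At $0$ and $1$ there
is no choice, and
$$\qq(v_1,v_2)=(\qq\,v_1,\qq\,v_2)\qquad\qq(\inj_1v)=(0,\qq\,v,0)\qquad\qq(\inj_2v)=(1,0,\qq\,v)$$
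$$\qq_{A\rightarrow B}\,g=\big(\qq_B(g\,v_{A,w})\big)_{w\in W}\mbox{ if $A$ is not void}\qquad\quad
\qq_{A\rightarrow B}\,g=0\mbox{ if $A$ is void}$$
We also define a relation $h\Vdash v$ between $\Beh(A)$ and $\sem A$, read ``$h$ realizes $v$''.
\begin{itemize}
\item At an atom, $h\Vdash v$ means $h=\qq_p v$. At the type $1$ it always holds.
\item $(h_1,h_2)\Vdash(v_1,v_2)$ means $h_1\Vdash v_1$ and $h_2\Vdash v_2$.
\item $(\beta,h_1,h_2)\Vdash\inj_iv$ means $\sel(\beta)=i$ and $h_i\Vdash v$.
\item At $A\rightarrow B$, the relation $h\Vdash g$ means $h(\qq_Av)\Vdash g\,v$ for all $v$ in $\sem A$.
\end{itemize}
Both $\qq$ and $\Vdash$ at a type $A$ depend only on the elements $v_{B,w}$ for \emph{proper} subformulas
$B$ of $A$.

\begin{lem}\label{quote}
Assume $\Phi_A(w)\Vdash v_{A,w}$ for all $w$ and all $A$ which are not void. If $s$ is cut-free and
$\rho(x)\Vdash\gamma(x)$ for each variable $x$ of its context, then $[s]\rho=\qq(\sem s\gamma)$.
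\end{lem}

\begin{proof}
By induction on $s$. The cases of a variable, of $()$, of a pair and of an injection are direct. The case
$\abort~x$ does not occur, since $\sem 0$ is empty.

For $\lambda x.b$ with $x$ of type $A$, both sides are $0$ if $A$ is void. Otherwise we apply the induction
hypothesis, for each $w$, to $(\rho,x=\Phi_A(w))$ and $(\gamma,x=v_{A,w})$.

For $\Let{y}{x~a}{b}$ we have $[a]\rho=\qq(\sem a\gamma)$ by induction. Hence
$\rho(x)([a]\rho)\Vdash\gamma(x)(\sem a\gamma)$, and the induction hypothesis applies to $b$. For a
projection it applies by the definition of $\Vdash$ at products. For $\case$, the definition of $\Vdash$ at
sums says that both sides take the same branch, with related values for $y$.
\end{proof}

\begin{prop}\label{oracle}
We have $t\not\equiv u$ if, and only if, some oracle separates $t$ and $u$.
\end{prop}

\begin{proof}
Given a separating oracle, take $\sem p=\emptyset$ for $p$ in $E$ and $\sem p=\FF^W$ otherwise, and let
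$\qq_p$ be the inclusion. By induction on $A$ we show that, if $A$ is not void, each $h$ in $\Beh(A)$
realizes some element, and we then choose $v_{A,w}$ realized by $\Phi_A(w)$. This is clear for atoms, for
$1$ and for products. For a sum, the summand given by $\sel$ is not void. For $A\rightarrow B$, we take the
empty function if $A$ is void. Otherwise $B$ is not void, and we let $g\,v$ be an element realized by
$h(\qq_Av)$. Lemma \ref{quote} now gives $\qq\sem t=[t]\neq[u]=\qq\sem u$. So $\sem t\neq\sem u$ and
$t\not\equiv u$.

Conversely, if $t\not\equiv u$, Theorem \ref{fmp} gives a finite model with $\sem t\neq\sem u$. Let $E$ be
the set of its empty atoms. For $W$ large enough we can choose each $\qq_p$ injective and each map
$w\mapsto v_{A,w}$ onto $\sem A$. Then each $\qq_A$ is injective, by induction on $A$. Again by induction,
each element of $\sem A$ is realized by some behaviour. At a sum, we use that the index of an inhabited
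summand is a value of $\sel$. At $A\rightarrow B$, given $g$, we let $h(\qq_Av)$ realize $g\,v$, which is
well defined since $\qq_A$ is injective, and we give $h$ arbitrary values elsewhere. We choose $\Phi_A(w)$
realizing $v_{A,w}$, and $\Phi_A$ arbitrary if $A$ is void. Lemma \ref{quote} gives
$[t]=\qq\sem t\neq\qq\sem u=[u]$.
\end{proof}

\section{Reducing the number of probes}\label{reduce}

The oracle built in this proof has as many probes as the largest $\sem A$ has elements, which is in general
a tower of exponentials in $n$. We show that exponentially many probes are enough. All logarithms are in
base $2$.

\subsection{Two facts about polynomials}

The first lemma is a form of the classical bound of the interpolation degree by the Vapnik--Chervonenkis
dimension, see \cite{Smo97,MR16}. The second is folklore.

\begin{lem}\label{interpolate}
If $C$ is finite and $S$ is a nonempty subset of $\FF^C$, then any map $f:S\rightarrow\FF$ is the
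restriction of a polynomial of degree at most $\log|S|$.
\end{lem}

\begin{proof}
By induction on $|S|$. If $|S|=1$ we take a constant. Otherwise some variable $z$ is not constant on $S$.
For one of $L=z$ and $L=1+z$, the sets $S_i=\{v\in S~|~L(v)=i\}$ are nonempty with $|S_1|\leq|S|/2$. By
induction, some $P_0$ of degree at most $\log|S|$ agrees with $f$ on $S_0$, and some $P_1$ of degree at most
$\log|S|-1$ agrees with $f+P_0$ on $S_1$. We take $P_0+LP_1$.
\end{proof}

Replacing $z^2$ by $z$ changes no value on $\FF^C$ and does not increase the degree. So polynomials can be
taken to be multilinear.

\begin{lem}\label{sparse}
If a polynomial over $\FF$ of degree at most $\delta$ takes the value $1$, then it does so at a point with
at most $\delta$ nonzero components.
\end{lem}

\begin{proof}
Its multilinear form is not zero. Take one of its monomials whose set of variables is minimal for inclusion.
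Give the value $1$ to these variables and the value $0$ to the others. All other monomials then vanish.
\end{proof}

\subsection{Unfolding the evaluation}

A behaviour is a tuple of Boolean functions. To make this explicit, we define a set $\Pos(A)$ of
\emph{positions}, each position $\pi$ having a set $C_\pi$ of \emph{input coordinates}.
\begin{itemize}
\item $\Pos(p)=W$, with no inputs, and $\Pos(0)=\Pos(1)=\emptyset$.
\item $\Pos(A\times B)=\Pos(A)\sqcup\Pos(B)$ and $\Pos(A+B)=\{\tg\}\sqcup\Pos(A)\sqcup\Pos(B)$. The position
  $\tg$ has no inputs, and the other positions keep theirs.
\item $\Pos(A\rightarrow B)=\Pos(B)$, where $C_\pi$ is replaced by $C(A)\sqcup C_\pi$.
\end{itemize}
By uncurrying, an element of $\Beh(A)$ is the same as a family of maps $\FF^{C_\pi}\rightarrow\FF$ indexed
by $\Pos(A)$. Thus, for fixed $E$ and $W$, an oracle is an arbitrary family of Boolean functions
$$\Phi_{A,w,\pi}:\FF^{C_\pi}\rightarrow\FF\qquad\qquad(w\in W,~\pi\in\Pos(A))$$

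We list the occurrences of subterms of $t$ and $u$ in postfix order, as $s_1,\dots,s_m$ with $m\leq n$. Each
term comes after its proper subterms, and in $\Let{y}{x~a}{b}$ the argument $a$ comes before all subterms of
$b$.

An \emph{instance} is a pair $(s,\omega)$, where $s$ is in this list and $\omega$ assigns a probe to each
$\lambda$-bound variable in whose scope $s$ lies. It determines an environment $\rho_{s,\omega}$, obtained by
going down from the root to $s$. On passing $\lambda x$, with $x$ of type $A$, we bind $x$ to
$\Phi_A(\omega(x))$. On entering the body of a $\mathsf{let}$, we bind $y$ as in the evaluation. On entering
the branch $i$ of a $\case$ on a behaviour $(\beta,h_1,h_2)$, we bind $y$ to $h_i$, \emph{whatever the value
of $\beta$}. We write
$$V(s,\omega)=[s]\rho_{s,\omega}$$
and $V(s,\omega,c)$ for the bit of this vector at the coordinate $c$.

\begin{lem}\label{unfold}
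Each bit $V(s_k,\omega,c)$ is given by an expression of one of the following forms:
\begin{enumerate}
\item a constant,
\item a bit $V(s_j,\omega',c')$ with $j<k$,
\item a \emph{call} $\Phi_{A,w,\pi}(V(s_{j_1},\omega_1),\dots,V(s_{j_r},\omega_r))$ with $j_1,\dots,j_r<k$,
\item $(1+\beta)\,\beta_1+\beta\,\beta_2$, where $\beta$ is a call and $\beta_1,\beta_2$ are of the second
  form.
\end{enumerate}
The expression depends only on $E,k,\omega,c$, and not on $W$ or $\Phi$. All the probes that it names occur
in $\omega$ or $c$. Each instance gives rise to at most $\max(1,|W|)$ different calls.
\end{lem}

\begin{proof}
Let $x$ be a variable in scope at $s_k$, and follow its chain of bindings back to a $\lambda$-bound
variable. We see that $\rho_{s_k,\omega}(x)$ is obtained from some $\Phi_A(w)$, with $w$ occurring in
$\omega$, by taking components and by applying to vectors $V(a,\omega')$. Here $a$ is the argument of a
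$\mathsf{let}$ whose body contains $s_k$, so that $a$ comes before $s_k$, and $\omega'$ is a restriction of
$\omega$. This sequence of operations is read off the syntax. Hence, if $x$ has an atomic type, each of its
$|W|$ bits is a call, and if $x$ has a sum type, its tag is a call.

This gives the third form if $s_k$ is a variable. If $s_k$ is a $\case$ and neither summand is void, it gives
the fourth form, with one call common to all $c$. If $s_k$ is $\lambda x.b$ and $c=(w,c')$, the bit is $0$ or
$V(b,(\omega,x=w),c')$, according to whether the type of $x$ is void or not. In all other cases the bit is a
constant or a bit of an immediate subterm, with the same $\omega$.
\end{proof}

\subsection{The reduction}

\begin{lem}\label{step}
Assume that an oracle with $\ell\geq n$ probes separates $t$ and $u$, and let
$d=\lfloor(n+2)\log\ell\rfloor$. Then an oracle with at most $(d+2)^{n+2}$ probes separates $t$ and $u$.
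\end{lem}

\begin{proof}
Let $(E,W,\Phi)$ be the given oracle, and let $c_0$ be a coordinate at which $[t]$ and $[u]$ differ. The set
$E$ stays fixed. Since $\ell\geq n\geq 3$, we have $d\geq n$.

There are at most $n\ell^n$ instances, and hence at most $\ell^{n+2}$ calls. By Lemma \ref{interpolate},
each $\Phi_{A,w,\pi}$ agrees, on the arguments of all its calls, with a polynomial of degree at most $d$.
(We take $0$ if it has no call.) We replace each $\Phi_{A,w,\pi}$ by such a polynomial. By induction on $k$
and Lemma \ref{unfold}, this changes none of the vectors $V(s_k,\omega)$.

Consider now the \emph{generic} oracle of degree $d$
$$\Phi^X_{A,w,\pi}(z)=\sum_{S\subseteq C_\pi,~|S|\leq d}X_{A,w,\pi,S}\prod_{c\in S}z_c$$
where the coefficients $X_{A,w,\pi,S}$ are indeterminates. Through Lemma \ref{unfold}, each bit
$V(s_k,\omega,c)$ becomes a polynomial in $X$. Its value at a point $\xi$ is the corresponding bit for the
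oracle $\Phi^\xi$.

We claim that this polynomial has degree at most $(d+2)^k$. Indeed, let $\delta=(d+2)^{k-1}$, which by
induction bounds the degrees for $j<k$. A call has degree at most $1+d\delta$. An expression of the fourth
form has degree at most $1+d\delta+\delta\leq(d+2)\delta$.

So the sum $Q(X)$ of the bits of $[t]$ and $[u]$ at $c_0$ has degree at most $(d+2)^n$. It takes the value
$1$ at the coefficients of the interpolating polynomials. By Lemma \ref{sparse}, we have $Q(\xi)=1$ for some
$\xi$ with at most $(d+2)^n$ nonzero components.

Let $W'$ consist of the probes of $c_0$, and of the probes of all coordinates in the sets $S$ such that some
$\xi_{A,w,\pi,S}$ is nonzero. Then
$$|W'|\leq n+nd\,(d+2)^n\leq(d+2)^{n+2}$$
Each function $\Phi^\xi_{A,w,\pi}$ depends only on coordinates whose probes are all in $W'$. So the same
polynomials, for $w$ and $\pi$ over $W'$, define an oracle with set of probes $W'$. By induction on $k$ and
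Lemma \ref{unfold}, this oracle gives the same bit $V(s_k,\omega,c)$ as $\Phi^\xi$ whenever $\omega$ and $c$
are over $W'$. In particular it separates $t$ and $u$ at $c_0$.
\end{proof}

The oracle $\Phi^\xi$ need not agree with $\Phi$ on any call, and all intermediate vectors may change. This
is why nothing special has to be done when a variable occurs inside its own argument.

\begin{thm}\label{few}
If $t\not\equiv u$, then an oracle with at most $(4n+8)^{4n+8}$ probes separates $t$ and $u$.
\end{thm}

\begin{proof}
By Proposition \ref{oracle} there is a separating oracle. Take one with the least number $\ell$ of probes,
and let $N=n+2$. If $\ell<4^N$ we are done. Otherwise $L=\log\ell\geq2N$, and Lemma \ref{step} with the
minimality of $\ell$ gives
$$L\leq N\log(NL+2)\leq 2N\log L$$
Since $\log L\leq2\sqrt L$, we get $L\leq16N^2$. Hence $L\leq2N\log(16N^2)$, that is, $\ell\leq(4N)^{4N}$.
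\end{proof}

\section{Applications to conversion}

\begin{cor}\label{upper}
Non-convertibility of closed cut-free terms is decidable in nondeterministic time $2^{O(n^2\log n)}$.
\end{cor}

\begin{proof}
We guess $E$ and a set $W$ within the bound of Theorem \ref{few}. We compute the vectors $V(s_k,\omega)$ for
$k=1,\dots,m$ by Lemma \ref{unfold}. The value of each call is guessed and stored in a table, unless the same
function has already been called on the same argument. We accept if $[t]\neq[u]$.

Any such table extends to an oracle, and any oracle on $W$ gives such a table. So the procedure is correct by
Proposition \ref{oracle} and Theorem \ref{few}. The number of instances and the length of each vector are
$2^{O(n^2\log n)}$, and the time is polynomial in these quantities.
\end{proof}

We also get a quantitative form of the finite model theorem.

\begin{cor}
If $t\not\equiv u$, then $t$ and $u$ differ in a set model where each atom has at most $2^{O(n^2\log n)}$
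elements.
\end{cor}

\begin{proof}
Take the oracle of Theorem \ref{few}. Let $S\subseteq\FF^W$ consist of $0$ and of the vectors $V(s,\omega)$
where $s$ is a variable. In each $\Phi_A(w)$, replace by $0$ every value of atomic type which is not in $S$.
By induction on $k$, this changes no call. The first half of the proof of Proposition \ref{oracle} now
applies with $\sem p=S$ for $p$ not in $E$, if we restrict it to behaviours whose values of atomic type are
all in $S$.
\end{proof}

For the lower bound we use \emph{dependency quantified Boolean formulas}. Such a formula consists of a
propositional formula $\varphi(x_1,\dots,x_r,y_1,\dots,y_k)$ and, for each $j$, of a sublist $\vec x_j$ of
$x_1,\dots,x_r$. It is \emph{true} if there are Boolean functions $f_1,\dots,f_k$ such that
$\varphi(\vec x,f_1(\vec x_1),\dots,f_k(\vec x_k))$ holds for all $\vec x$. Deciding truth is
NEXPTIME-complete \cite{PRA01}.

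\begin{lem}\label{lower}
Conversion of closed normal terms is coNEXPTIME-hard, already at types of order $3$ built from $\Bool=1+1$
with $\rightarrow$.
\end{lem}

\begin{proof}
Let $\true=\inj_1()$ and $\false=\inj_2()$. We take variables
$$F:(\Bool\rightarrow\Bool)\rightarrow\Bool\qquad g:\Bool\rightarrow\Bool\rightarrow\Bool\qquad
f_j:\Bool\rightarrow\dots\rightarrow\Bool$$
where $f_j$ has one argument for each element of $\vec x_j$. We may assume that $\varphi$ is written with
$\neg$ and $\wedge$. We translate it to a neutral term $\varphi^*$ of polynomial size by
$$x_i^*=x_i\qquad y_j^*=f_j~\vec x_j\qquad(\neg\psi)^*=g~\psi^*~\true\qquad
(\psi\wedge\chi)^*=g~(g~\psi^*~\chi^*)~\true$$
and we let $b=F~(\lambda x_1.\dots F~(\lambda x_r.\varphi^*)\dots)$.

The four elements of $\sem{\Bool\rightarrow\Bool}$ are denoted by closed normal terms. So there are eight
neutral terms whose values say whether $g$ is the negated conjunction and $F$ is the universal quantifier.
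We put these eight tests in front of $b$. A test on a neutral term $h$ in front of $b'$ is
$\case(h,y.b',y.\false)$ if $h$ is expected to be $\true$, and $\case(h,y.\false,y.b')$ otherwise. Let $t$
be the result, abstracted over $F,g,f_1,\dots,f_k$, and let $u$ be $\false$ abstracted in the same way.

Both terms are normal and computable in polynomial time. The value of $t$ is $\true$ exactly when $g$ and
$F$ have their intended meanings and $f_1,\dots,f_k$ witness the truth of the formula. By Theorem \ref{fmp},
we have $t\equiv u$ if, and only if, the formula is false.
\end{proof}

Corollary \ref{upper} and Lemma \ref{lower}, with the translation of normal terms to cut-free terms, give the
main result.

\begin{thm}\label{main}
Conversion of normal terms and conversion of cut-free terms are coNEXPTIME-complete. The same holds for
closed terms whose type has order at most $r$, for any fixed $r\geq3$, and with or without the empty type.
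\end{thm}

\begin{cor}
No function $I$ computable in polynomial time satisfies, for all closed normal terms of the same type,
$I(t)=I(u)$ if and only if $t\equiv u$.
\end{cor}

\begin{proof}
Conversion would be in P. By Lemma \ref{lower} this would give $\mathrm{EXPTIME}=\mathrm{P}$, contradicting
the time hierarchy theorem.
\end{proof}

Below order $3$ the problem is easier.

\begin{prop}
Conversion of closed normal or cut-free terms whose type has order at most $2$ is coNP-complete.
\end{prop}

\begin{proof}
For hardness, take $r=0$ in the proof of Lemma \ref{lower} and omit $F$. This encodes propositional
satisfiability.

For the upper bound, all variables have types of order at most $1$. So the argument of a $\mathsf{let}$ has a
type without $\rightarrow$, and contains no $\lambda$. Take an oracle separating $t$ and $u$ at a coordinate
$c_0$, and unfold the two bits at $c_0$ by Lemma \ref{unfold}. Each $\lambda$ that we meet receives its probe
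from $c_0$, so we reach at most one instance of each subterm.

Let $S\subseteq\FF^W$ consist of $0$ and of the at most $n$ vectors $V(s,\omega)$ such that $s$ is a variable
and $(s,\omega)$ is reached. The arguments of the calls of the reached instances are made of tags and of
vectors in $S$. We keep the probes of $c_0$ and, for each pair of distinct vectors in $S$, one probe at which
they differ. Distinct arguments stay distinct after restriction to these $O(n^2)$ probes. So the calls over
these probes form a consistent table, which extends to a separating oracle. The set $E$, the coordinate $c_0$
and this table can be guessed and checked in polynomial time.
\end{proof}

\section{Conclusion}

The non-elementary cost of conversion with sums comes entirely from the elimination of cuts. Once the terms
are cut-free, the $\eta$-rules cost one nondeterministic exponential, at every order from $3$ on. This can be
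compared with Mairson's proof \cite{Mai92} of Statman's theorem, which uses quantifiers over all finite
types. A cut-free term can force a hypothesis to be the quantifier over the Booleans, as in Lemma
\ref{lower}. Theorem \ref{few} shows that it cannot force a hypothesis to inspect a function at more than
exponentially many probes.

We do not know the corresponding complexity for cut-free proofs of second-order logic. The reduction of
Section \ref{reduce} needs a finite oracle to start from, and Theorem \ref{fmp} does not provide one there.

\end{document}
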